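\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\by}[2]{\overset{\text{(#1)}}{#2}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\base}{base}

\title{Parallelizing submodular maximization in matroids by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekuri and Quanrud showed that a monotone submodular function can be
maximized over a matroid to within $\frac12-\eps$ in $O(\log^2 n/\eps^2)$
adaptive rounds, and fractionally to within $1-1/e-\eps$ in
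$O(\log^2 n/\eps^3)$ rounds. We give a short, self-contained proof. The
algorithm reads a random permutation in blocks of sizes $1,2,4,\dots$ and
applies the acceptance test of a streaming algorithm to a whole block at
once. Cauchy's condensation inequality bounds the resulting error by a
factor of two. The argument has no schedule of thresholds and no search for a
step size, and it improves both round bounds to
$O(\log n\cdot\log(1/\eps)/\eps)$.
\end{abstract}

\section{Introduction}

Matroids give a common description of many constraints in combinatorial
optimization, and submodular functions do the same for objectives with
diminishing returns. (Appendix~\ref{app} recalls the definitions.) Given a
matroid $\M=(\N,\I)$ on $n$ elements and a monotone submodular function $f$,
the problem is to approximate $\OPT=\max_{I\in\I}f(I)$. The greedy algorithm
attains the ratio $1/2$ \cite{fnw}. The optimal ratio $1-1/e$ is attained by
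approximately maximizing the multilinear extension $F$ of $f$ and then
rounding \cite{ccpv}.

Both methods make long chains of dependent queries. Balkanski and Singer
\cite{bs} proposed to measure this dependence by \textbf{adaptivity}, the
number of rounds needed when all the queries of a round are submitted
together. Polylogarithmic adaptivity for matroids was achieved independently
by Chekuri and Quanrud \cite{cq}, by Balkanski, Rubinstein and Singer
\cite{brs}, and by Ene, Nguyen and Vladu \cite{env}.

We work in the model of \cite{cq}. A \textbf{value oracle} returns $f(S)$, a
\textbf{span oracle} decides whether $e\in\spn(S)$, and queries to both count
towards adaptivity. Our result is the following.

\begin{theorem}\label{main}
Let $\M=(\N,\I)$ be a matroid, $f$ a normalized monotone submodular function,
and $\eps\in(0,\frac12]$. Each of the following can be computed by a
randomized algorithm that, on every run, makes $\mathrm{poly}(n,1/\eps)$
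queries in $O\!\left(\frac{\log n\,\log(1/\eps)}{\eps}\right)$ adaptive
rounds.
\begin{itemize}
\item A set $I\in\I$ with $\E[f(I)]\ge(\frac12-\eps)\OPT$.
\item An average $x$ of $O(1/\eps)$ independent sets with
  $\E[F(x)]\ge(1-1/e-\eps)\OPT$.
\end{itemize}
Moreover, for any $\delta\in(0,1)$, the same number of rounds and
$\mathrm{poly}(n,1/\eps,\log(1/\delta))$ queries suffice to compute such an
average $x$ and a number $Z$ so that, with probability at least $1-\delta$,
both $F(x)$ and $Z$ lie between $(1-1/e-\eps)\OPT$ and $\OPT$.
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains the main theorem of \cite{cq}, which gives the two
guarantees in expectation with $O(\log^2 n/\eps^2)$ and $O(\log^2 n/\eps^3)$
expected rounds, respectively. We do not treat the further theorems of
\cite{cq} on nonmonotone functions and matchoids. We know of no earlier
$O(\log n)$ bound for general matroids and fixed $\eps$. The bound is optimal
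up to a factor $O(\log\log n)$, already for a cardinality constraint
\cite{bs}.
\end{remark}

\subsection{Overview of techniques}

A parallel algorithm has to accept many elements on the basis of stale
information. If it imitates greedy, then it must keep all but an
$\eps$-fraction of the value that each batch appeared to have, and most of the
work goes into finding batches of the right size. We imitate a streaming
algorithm instead, whose analysis can absorb a constant-factor error.

Starting from an independent set $I$, we grow a list $S$ that need not be
independent. An element is appended if its marginal value is noticeably larger
than the weight it would displace from a heaviest independent subset of $S$.
After one pass over $\N$, that subset becomes the new solution $I'$. Up to
factors $1\pm O(\eps)$,
\[
  \OPT\le f(S)+f(I')
  \qquad\text{and}\qquad
  f(S)-f(I)\le\tfrac1\eps\bigl(f(I')-f(I)\bigr).
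\]
So either the pass improves the solution, or $f(S)\approx f(I')$ and $I'$ is
nearly a $\frac12$-approximation. Replacing $1/\eps$ by $2/\eps$ changes the
number of passes but not the approximation ratio.

Now take the elements in random order, and let $u_i$ be the expected value that
the $i$th element would add to $S$ if it were tested against the up-to-date
list. By symmetry and diminishing returns, $u_1\ge u_2\ge\cdots$. If the
elements in positions $b,\dots,2b-1$ are tested simultaneously, then each adds
at most $u_b$ in expectation. Parallelism therefore costs only the factor $2$
in the condensation inequality
\[
  u_1+2u_2+4u_4+8u_8+\cdots\;\le\;2\,(u_1+u_2+u_3+\cdots).
\]

\subsection{Further discussion and related work}

The proof in \cite{cq} lowers a threshold geometrically. At each threshold it
repeatedly finds the largest safe sampling probability, samples, and prunes.
Finding that probability takes a separate analysis of concentration,
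sensitivity and discretization. The algorithm of \cite{env} makes
multiplicative updates to a fractional point and does not parallelize access
to the matroid.

The simplest earlier proof we know is the adaptive sequencing of \cite{brs}.
For each threshold it repeatedly draws a random feasible sequence, tests every
surviving element against every prefix, and cuts the sequence where an
$\eps$-fraction of the survivors first fail. Its analysis uses an invariant and
a truncation bound for the thresholds, a parallel sampler for feasible
sequences, a bound on the expected gains before a data-dependent cut, a
progress argument for the rounds, and an exchange ordering of the optimum. None
of these steps occurs here. Our blocks are fixed in advance, each element is
tested once per pass, and the number of rounds can be read off the pseudocode.
In return we have to repeat the pass, which adds one linear recurrence.

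The sequential ingredients are not new. The acceptance rule descends from the
streaming algorithms of Chakrabarti and Kale \cite{ck} and of Chekuri, Gupta
and Quanrud \cite{cgq}. Marginal values with respect to an infeasible set of
accepted elements are used in \cite{lw,gjs,bdkp}, and prices defined through
spans appear in \cite{gjs}. Section~\ref{sec:iterate} follows the multi-pass
analysis of Huang, Thiery and Ward \cite{htw}. Section~\ref{sec:amp} is the
amplification of Badanidiyuru and Vondr\'ak \cite{bv}, which is also the route
to $1-1/e$ in \cite{cq} and in the streaming algorithm of \cite{flnsz}.

On the parallel side, growing prefixes of a random order are a familiar tool
for greedy and incremental algorithms \cite{bfs,bgss}. Chen, Dey and Kuhnle
\cite{cdk} parallelize a streaming rule for a cardinality constraint, using
adaptively chosen prefixes. Our contribution is the observation, in
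Theorem~\ref{sweep}(ii), that the streaming rule for matroids tolerates fixed
doubling blocks.

\paragraph{Organization:}
Section~\ref{sec:sweep} analyzes one pass, which we call a sweep.
Section~\ref{sec:iterate} repeats it to obtain the ratio $\frac12-\eps$, and
Section~\ref{sec:amp} amplifies this to $1-1/e-\eps$. Section~\ref{sec:sample}
replaces $F$ by a sample average. Beyond the elementary facts in
Appendix~\ref{app}, we use only Hoeffding's inequality and, for the last
sentence of Theorem~\ref{main}, the bound $F(x)\le\OPT$ of \cite{ccpv}.

\paragraph{Notation:}
We write $S+e=S\cup\{e\}$, $S-e=S\setminus\{e\}$ and $g_S(e)=g(S+e)-g(S)$, and
we identify sets with their incidence vectors. The functions $f$ and $g$ are
always normalized, monotone and submodular. One round of span queries finds the
loops of $\M$, so we assume that there are none. We also assume $n\ge2$.

\section{Random-order sweeps}\label{sec:sweep}

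Let $S$ be a list of distinct elements. The \textbf{weight} $w(s)$ of $s\in S$
is its marginal value under $g$ with respect to its predecessors in the list.
Appending to $S$ leaves the existing weights unchanged. We have $g(S)=w(S)$ by
telescoping, and $g(X)\ge w(X)$ for all $X\subseteq S$ by submodularity.

For $\lambda>0$ let $S^\lambda=\{s\in S: w(s)\ge\lambda\}$, and define the
potential
\[
  \Phi(S)=\int_0^\infty\rank(S^\lambda)\,d\lambda .
\]
Sort $S$ by decreasing weight, and let $\base(S)$ consist of the elements not
spanned by their predecessors in sorted order. This independent set meets each
$S^\lambda$ in a base of $S^\lambda$, so its weight is $\Phi(S)$. Hence
\begin{equation}\label{phi}
  \Phi(S)\le g(\base(S)),
  \qquad\text{and}\qquad
  \Phi(S)=g(S)\ \text{ if } S\in\I .
\end{equation}

The \textbf{price} $\theta_S(e)$ of $e\in\N$ is the largest $\lambda>0$ with
$e\in\spn(S^\lambda)$, or $0$ if there is none. Thus, for $\lambda>0$,
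\begin{equation}\label{price}
  e\in\spn(S^\lambda)\iff\lambda\le\theta_S(e).
\end{equation}
Call $e$ \textbf{profitable} for $S$ if $(1-\eps)\,g_S(e)>\theta_S(e)$. No
element of $S$ is profitable for $S$. When the list is extended, marginal
values can only fall and prices can only rise. So \emph{an unprofitable element
stays unprofitable}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.88\textwidth}
\texttt{sweep}$(\M,\ g,\ I\in\I,\ \eps)$
\begin{enumerate}[itemsep=1pt,topsep=4pt]
\item $S\gets I$, listed in any order
\item let $e_1,\dots,e_n$ be a uniformly random permutation of $\N$
\item for $b=1,2,4,8,\dots$ while $b\le n$
  \begin{enumerate}[label=\Alph*.,itemsep=1pt,topsep=1pt]
  \item in parallel, test which elements of the block
    $\{e_i: b\le i<2b,\ i\le n\}$ are profitable for $S$
  \item append all of them to $S$, in order of index
  \end{enumerate}
\item return $(I',S)$, where $I'=\base(S)$
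\end{enumerate}
\end{minipage}}
\caption{One pass over the ground set in blocks of doubling size.}
\label{fig:sweep}
\end{figure}

Our procedure is given in Figure~\ref{fig:sweep}. A block takes three rounds.
The first computes $g_S(e)$ for each $e$ in the block. By \eqref{price}, $e$ is
profitable exactly when $\lambda=(1-\eps)g_S(e)$ is positive and
$e\notin\spn(S^\lambda)$, and the second round checks this. The third computes
the weights of the appended elements. The initial weights and $\base(S)$ take
one round each. So a sweep uses $O(\log n)$ rounds and $O(n)$ queries to $g$
and to the span oracle.

\begin{theorem}\label{sweep}
The procedure \textup{\texttt{sweep}} returns $I'\in\I$ and $S\supseteq I$ such
that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\displaystyle(1-\eps)\sum_{e\in T}g_{S-e}(e)\le g(I')$ for every
  $T\in\I$;
\item $\displaystyle\E[g(S)]-g(I)\le\frac2\eps\bigl(\E[g(I')]-g(I)\bigr)$.
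\end{enumerate}
\end{theorem}

\begin{proof}
(i) At the end, every element satisfies $(1-\eps)g_{S-e}(e)\le\theta_S(e)$.
Indeed, an element $e\notin S$ was unprofitable when tested and has stayed so,
and an element $e\in S$ has $g_{S-e}(e)\le w(e)\le\theta_S(e)$. It remains to
sum the prices:
\[
  \sum_{e\in T}\theta_S(e)
  \by{a}{=}\int_0^\infty\bigl|T\cap\spn(S^\lambda)\bigr|\,d\lambda
  \by{b}{\le}\Phi(S)
  \by{c}{\le}g(I'),
\]
by (a) \eqref{price}, (b) independence of $T$, and (c) \eqref{phi}.

\medskip\noindent
(ii) Let $S_i$ be the list $I$ followed by those of $e_1,\dots,e_i$ that get
appended, so that $S_0=I$ and $S_n=S$. An element in the block starting at $b$
is tested against $S_{b-1}$, so $S_i$ is determined by $e_1,\dots,e_i$. Define
\[
  v_i(e)=\begin{cases}
    g_{S_{i-1}}(e)&\text{if $e$ is profitable for $S_{i-1}$,}\\
    0&\text{otherwise,}
  \end{cases}
  \qquad\qquad u_i=\E[v_i(e_i)] .
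\]
For each $e$, the sequence $v_i(e)$ is nonnegative and nonincreasing in $i$.
The function $v_i$ is determined by $e_1,\dots,e_{i-1}$, and given these
elements, each of $e_i,\dots,e_n$ is uniform over the remaining ones. Therefore
\begin{equation}\label{sym}
  \E[v_i(e_j)]=u_i\qquad\text{for all } j\ge i .
\end{equation}
In particular, $u_{i+1}\le\E[v_i(e_{i+1})]=u_i$.

We claim that for every position $i$ in the block starting at $b$,
\begin{align}
  g(S_i)-g(S_{i-1})&\le v_b(e_i),\label{up}\\
  \Phi(S_i)-\Phi(S_{i-1})&\ge\eps\,v_i(e_i).\label{down}
\end{align}
If $e_i$ is not appended, then $v_b(e_i)=v_i(e_i)=0$ and all four sides vanish.
Suppose it is appended. Then $v_b(e_i)=g_{S_{b-1}}(e_i)\ge g_{S_{i-1}}(e_i)$,
which is \eqref{up}. By \eqref{price}, appending $e_i$ raises the rank of
$S_{i-1}^\lambda$ by one if
$\theta_{S_{i-1}}(e_i)<\lambda\le g_{S_{i-1}}(e_i)$, and leaves it unchanged
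otherwise. If $v_i(e_i)>0$, then $e_i$ is profitable for $S_{i-1}$, so this
interval has length at least $\eps\,v_i(e_i)$. This proves \eqref{down}.

Now let $b$ range over the powers of two that are at most $n$. We have
\[
  \E[g(S)]-g(I)
  \by{d}{\le}\sum_b b\,u_b
  \by{e}{\le}2\sum_{i=1}^n u_i
  \by{f}{\le}\frac2\eps\bigl(\E[\Phi(S)]-\Phi(I)\bigr)
  \by{g}{\le}\frac2\eps\bigl(\E[g(I')]-g(I)\bigr).
\]
Here (d) sums \eqref{up} and uses \eqref{sym}. Step (e) holds because the
intervals $(b/2,b]$ are disjoint and each contains at least $b/2$ indices $i$,
all with $u_i\ge u_b$. Step (f) sums \eqref{down}, and (g) is \eqref{phi}.
\end{proof}

\section{Iteration by sweeps}\label{sec:iterate}

We now start from $I_0=\emptyset$ and let $I_t$ be the independent set returned
by a sweep from $I_{t-1}$, with a fresh permutation each time. The next lemma
serves both parts of Theorem~\ref{main}. The quantities $\Gamma$ and $T$ appear
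only in the analysis.

\begin{lemma}\label{iterate}
Let $1\le\ell\le2/\eps$. Suppose that a real number $\Gamma$ and a set $T\in\I$
satisfy
\begin{equation}\label{hyp}
  \Gamma\le g(S)+\ell\sum_{e\in T}g_{S-e}(e)
  \qquad\text{for all } S\subseteq\N .
\end{equation}
Then after $m=\bigl\lceil\frac{4\ln(1/\eps)}{\eps\ell}\bigr\rceil$ sweeps,
\[
  \E[g(I_m)]\ge\frac{(1-\eps)^2}{\ell+1}\,\Gamma .
\]
\end{lemma}

\begin{proof}
We may assume $\Gamma\ge0$. Let $a_t=\E[g(I_t)]$ and $c=1+\frac{\ell}{1-\eps}$.
The left side of Theorem~\ref{sweep}(ii) is nonnegative, so $a_{t-1}\le a_t$.
Apply \eqref{hyp} to the list $S$ returned by sweep $t$ and take expectations.
The two parts of Theorem~\ref{sweep} give
\[
  \Gamma\;\le\;a_{t-1}+\frac2\eps(a_t-a_{t-1})+\frac{\ell}{1-\eps}\,a_t
  \;\le\;c\,a_t+\frac2\eps(a_t-a_{t-1}).
\]
This rearranges to $(1+\eps c/2)(\Gamma-ca_t)\le\Gamma-ca_{t-1}$. Since
$\eps\ell/2\le1$, we have $1+\eps c/2\ge1+\eps\ell/2\ge\exp(\eps\ell/4)$. As
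$a_0=0$, it follows that
$\Gamma-ca_m\le\exp(-\eps\ell m/4)\,\Gamma\le\eps\Gamma$. The lemma follows from
$c\le(\ell+1)/(1-\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, first part]
Let $T$ be an optimal independent set. For every $S\subseteq\N$, monotonicity
and submodularity give
\begin{equation}\label{basic}
  \OPT\le f(S\cup T)\le f(S)+\sum_{e\in T}f_{S-e}(e).
\end{equation}
This is \eqref{hyp} with $g=f$, $\ell=1$ and $\Gamma=\OPT$. After
$m=O(\log(1/\eps)/\eps)$ sweeps of $O(\log n)$ rounds each, we have
$\E[f(I_m)]\ge\frac12(1-\eps)^2\OPT\ge(\frac12-\eps)\OPT$.
\end{proof}

\section{Multilinear amplification}\label{sec:amp}

Let $\ell=\lceil1/\eps\rceil$. Following \cite{bv}, we build $x$ in $\ell$ steps
of length $1/\ell$, so that it stays on the grid
$G=\{0,\frac1\ell,\frac2\ell,\dots,1\}^{\N}$. We cannot afford to evaluate $F$
exactly, so we allow a substitute. Call $H:G\to\mathbb{R}_{\ge0}$ a
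\textbf{proxy} for $F$ if
\begin{enumerate}[label=(P\arabic*)]
\item $|H(y)-F(y)|\le\eta$ for all $y\in G$, where
  $\eta=\eps\,\OPT/(3n\ell)$;
\item $S\mapsto H(x+S/\ell)-H(x)$ is monotone and submodular for every $x\in G$
  whose coordinates are all less than $1$.
\end{enumerate}
On a first reading one may take $H=F$. The algorithm is in
Figure~\ref{fig:amp}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.88\textwidth}
\texttt{amplify}$(\M,\ H,\ \eps)$
\begin{enumerate}[itemsep=1pt,topsep=4pt]
\item $x\gets0$
\item repeat $\ell=\lceil1/\eps\rceil$ times
  \begin{enumerate}[label=\Alph*.,itemsep=1pt,topsep=1pt]
  \item define $g(S)=H(x+S/\ell)-H(x)$
  \item run the $m$ sweeps of Lemma~\ref{iterate} on $g$, and set
    $x\gets x+I_m/\ell$
  \end{enumerate}
\item return $x$
\end{enumerate}
\end{minipage}}
\caption{The amplification of \cite{bv}, with sweeps in place of greedy.}
\label{fig:amp}
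\end{figure}

\begin{theorem}\label{amp}
The procedure \textup{\texttt{amplify}} makes $\ell m=O(\log(1/\eps)/\eps)$
sweeps and returns an average $x$ of $\ell$ independent sets. If $H$ is a proxy
for $F$, then $\E[H(x)]\ge(1-1/e-4\eps)\OPT$.
\end{theorem}

\begin{proof}
Only the last assertion needs proof. Let $T$ be optimal, and condition on the
point $x$ at the start of an iteration. Fix $S\subseteq\N$, put $y=x+S/\ell$,
and let $R\sim y$. Then
\begin{align*}
  \OPT
  &\by{a}{\le}F(y)+\sum_{e\in T}\E[f_{R-e}(e)]\\
  &\by{b}{=}F(y)+\ell\sum_{e\in T}
    \Bigl(F\bigl(x+\tfrac{S+e}{\ell}\bigr)-F\bigl(x+\tfrac{S-e}{\ell}\bigr)\Bigr)\\
  &\by{c}{\le}H(x)+g(S)+\ell\sum_{e\in T}g_{S-e}(e)+(2n\ell+1)\eta .
\end{align*}
Here (a) averages \eqref{basic} over $R$. Step (b) holds because, with the
other coordinates fixed as in $y$, the function $F$ is affine in coordinate $e$
with slope $\E[f_{R-e}(e)]$. Step (c) is (P1).

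Put $V=(1-\eps)\OPT$. Since $(2n\ell+1)\eta\le\eps\,\OPT$, we have verified
\eqref{hyp} with $\Gamma=V-H(x)$. By (P2), Lemma~\ref{iterate} applies to $g$.
The iteration raises $H(x)$ by $g(I_m)$, so the expected gap $V-H(x)$ afterwards
is at most $1-\frac{(1-\eps)^2}{\ell+1}$ times the gap before. The initial gap is
at most $V$, and $\frac{\ell}{\ell+1}\ge1-\eps$. Hence the final point satisfies
\[
  V-\E[H(x)]
  \le\Bigl(1-\frac{(1-\eps)^2}{\ell+1}\Bigr)^{\ell}\,V
  \le\exp\bigl(-(1-\eps)^3\bigr)\,V
  \le(1/e+3\eps)\OPT .\qedhere
\]
\end{proof}

\section{Implementation details regarding sampling}\label{sec:sample}

We draw all our samples once, before the first sweep. Their average is exactly
submodular, so Sections~\ref{sec:sweep} and~\ref{sec:iterate} need no error
analysis. Let $\rho^1,\dots,\rho^q$ be independent uniform points of
$(0,1]^{\N}$, and set
\[
  R_k(y)=\{e:\rho^k_e\le y_e\},
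  \qquad
  H(y)=\frac1q\sum_{k=1}^q f(R_k(y)).
\]
A query to $H$ consists of $q$ simultaneous queries to $f$, so it costs no
extra rounds.

\begin{lemma}\label{sample}
The function $H$ always satisfies \textup{(P2)}. For
$q=\bigl\lceil5n^4\ell^2\eps^{-2}\bigl(n\ln(\ell+1)+\ln(2/\delta)\bigr)\bigr\rceil$,
it satisfies \textup{(P1)} with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
We have $R_k(x+S/\ell)=A\cup(S\cap B)$, where $A=R_k(x)$ and $B=R_k(x+\N/\ell)$
do not depend on $S$. The function $S\mapsto f(A\cup(S\cap B))$ is monotone and
submodular, and averaging over $k$ gives (P2).

Since there are no loops, $0\le f\le\sum_e f(\{e\})\le n\,\OPT$. In particular
we may assume $\OPT>0$. For fixed $y$, the $q$ terms of $H(y)$ are independent
with mean $F(y)$. By Hoeffding's inequality,
\[
  \Pr\bigl[\,|H(y)-F(y)|>\eta\,\bigr]
  \le2\exp\Bigl(-\frac{2q\eps^2}{9n^4\ell^2}\Bigr)
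  \le\frac{\delta}{(\ell+1)^n}.
\]
A union bound over the $(\ell+1)^n$ points of $G$ gives (P1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, remaining parts]
It suffices to prove the claims with $6\eps$ and $2\delta$ in place of $\eps$
and $\delta$, for $\eps\le1/12$. Draw $H$ as in Lemma~\ref{sample} with failure
probability $\eps$, and run \texttt{amplify}. Its $O(\log(1/\eps)/\eps)$ sweeps
take $O(\log n)$ rounds and $O(nq)$ queries each. If $H$ is a proxy, then
$F(x)\ge H(x)-\eps\,\OPT$. In any case $F(x)\ge0$. Theorem~\ref{amp} now gives
\[
  \E[F(x)]\ge(1-\eps)(1-1/e-5\eps)\OPT\ge(1-1/e-6\eps)\OPT .
\]

For the last sentence of the theorem, draw $H$ with failure probability
$\delta$. Run $\lceil(2/\eps)\ln(1/\delta)\rceil$ independent copies of
\texttt{amplify} on $H$ in parallel, keep the output $x$ with the largest
$H(x)$, and let $Z=(1-\eps)H(x)$. Suppose that $H$ is a proxy. Every output has
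$F(x)\le\OPT$ by Lemma~\ref{round}, and hence $H(x)\le(1+\eps)\OPT\le2\,\OPT$.
Together with Theorem~\ref{amp}, this shows that each copy reaches
$H(x)\ge(1-1/e-5\eps)\OPT$ with probability at least $\eps/2$. So some copy does
with probability at least $1-\delta$. In that event both $F(x)$ and $Z$ lie
between $(1-1/e-6\eps)\OPT$ and $\OPT$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{bv} A.~Badanidiyuru and J.~Vondr\'ak. Fast algorithms for maximizing
submodular functions. \emph{SODA}, 2014.

\bibitem{bdkp} E.~Balkanski, S.~DiSilvio, A.~Kuhnle and C.~Peng. Submodular
maximization in exactly $n$ queries. arXiv preprint, 2024.

\bibitem{brs} E.~Balkanski, A.~Rubinstein and Y.~Singer. An optimal
approximation for submodular maximization under a matroid constraint in the
adaptive complexity model. \emph{STOC}, 2019. arXiv:1811.03093.

\bibitem{bs} E.~Balkanski and Y.~Singer. The adaptive complexity of maximizing a
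submodular function. \emph{STOC}, 2018.

\bibitem{bfs} G.~Blelloch, J.~Fineman and J.~Shun. Greedy sequential maximal
independent set and matching are parallel on average. \emph{SPAA}, 2012.
arXiv:1202.3205.

\bibitem{bgss} G.~Blelloch, Y.~Gu, J.~Shun and Y.~Sun. Parallelism in randomized
incremental algorithms. \emph{SPAA}, 2016. arXiv:1810.05303.

\bibitem{ccpv} G.~Calinescu, C.~Chekuri, M.~P\'al and J.~Vondr\'ak. Maximizing a
monotone submodular function subject to a matroid constraint. \emph{SIAM J.
Comput.}, 40(6), 2011.

\bibitem{ck} A.~Chakrabarti and S.~Kale. Submodular maximization meets
streaming: matchings, matroids, and more. \emph{Math. Program.}, 154, 2015.

\bibitem{cgq} C.~Chekuri, S.~Gupta and K.~Quanrud. Streaming algorithms for
submodular function maximization. \emph{ICALP}, 2015.

\bibitem{cq} C.~Chekuri and K.~Quanrud. Parallelizing greedy for submodular set
function maximization in matroids and beyond. \emph{STOC}, 2019.
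arXiv:1811.12568.

\bibitem{cdk} Y.~Chen, T.~Dey and A.~Kuhnle. Best of both worlds: practical and
theoretically optimal submodular maximization in parallel. \emph{NeurIPS}, 2021.
arXiv:2111.07917.

\bibitem{env} A.~Ene, H.~L.~Nguyen and A.~Vladu. Submodular maximization with
matroid and packing constraints in parallel. \emph{STOC}, 2019.
arXiv:1808.09987.

\bibitem{flnsz} M.~Feldman, P.~Liu, A.~Norouzi-Fard, O.~Svensson and
R.~Zenklusen. Streaming submodular maximization under matroid constraints.
\emph{ICALP}, 2022. arXiv:2107.07183.

\bibitem{fnw} M.~Fisher, G.~Nemhauser and L.~Wolsey. An analysis of
approximations for maximizing submodular set functions II. \emph{Math. Program.
Study}, 8, 1978.

\bibitem{gjs} P.~Garg, L.~Jordan and O.~Svensson. Semi-streaming algorithms for
submodular matroid intersection. \emph{IPCO}, 2021.

\bibitem{hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded
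random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.

\bibitem{htw} C.-C.~Huang, T.~Thiery and J.~Ward. Improved multi-pass streaming
algorithms for submodular maximization with matroid constraints. \emph{APPROX},
2020. arXiv:2102.09679.

\bibitem{lw} R.~Levin and D.~Wajc. Streaming submodular matching meets the
primal-dual method. \emph{SODA}, 2021.

\end{thebibliography}

\appendix

\section{Preliminaries}\label{app}

\subsection{Submodular functions}

A function $f:2^{\N}\to\mathbb{R}$ is \textbf{normalized} if $f(\emptyset)=0$,
\textbf{monotone} if all marginal values $f_S(e)$ are nonnegative, and
\textbf{submodular} if $f_A(e)\ge f_B(e)$ whenever $A\subseteq B$ and
$e\notin B$. As in \cite{cq}, all our submodular functions are normalized.

For $y\in[0,1]^{\N}$, we write $R\sim y$ for a random set that contains each $e$
independently with probability $y_e$. The \textbf{multilinear extension} of $f$
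is $F(y)=\E[f(R)]$. Conditioning on whether $e\in R$ gives
\[
  F(y)=\E[f(R-e)]+y_e\,\E[f_{R-e}(e)],
\]
and neither expectation depends on $y_e$. To estimate $F$ we use the following
bound.

\begin{lemma}[\cite{hoeffding}]
If $X$ is the average of $q$ independent random variables with values in
$[0,L]$, then $\Pr[\,|X-\E X|>\eta\,]\le2\exp(-2q\eta^2/L^2)$ for all $\eta>0$.
\end{lemma}

\subsection{Matroids}

A \textbf{matroid} $\M=(\N,\I)$ is given by a nonempty family $\I$ of
\textbf{independent} subsets of $\N$ with two properties. The family is closed
under taking subsets, and for each $A\subseteq\N$ all maximal independent
subsets of $A$ have the same size. These subsets are the \textbf{bases} of $A$,
and their size is $\rank(A)$. The \textbf{span} of $A$ is
$\spn(A)=\{e:\rank(A+e)=\rank(A)\}$, and a \textbf{loop} is an element of
$\spn(\emptyset)$.

We use three textbook facts. First, $A\subseteq B$ implies
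$\spn(A)\subseteq\spn(B)$. Second, $\rank(\spn(A))=\rank(A)$, so an independent
set has at most $\rank(A)$ elements in $\spn(A)$. Third, if we scan a sequence
and keep the elements not spanned by their predecessors, then the elements kept
from any prefix form a base of that prefix.

The last sentence of Theorem~\ref{main} also uses the following consequence of
pipage rounding.

\begin{lemma}[\cite{ccpv}]\label{round}
If $f$ is monotone and submodular and $x$ is a convex combination of independent
sets of a matroid, then some independent set $I$ has $f(I)\ge F(x)$.
\end{lemma}

\end{document}
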